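\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\blowup}{\overline{\bC P^2}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{On disjoint $(-2)$--spheres in surfaces of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} {\sl A simply connected minimal complex surface of general type
contains at most $6\chi+6$ disjoint smoothly embedded $2$--spheres of
selfintersection $-2$, where $\chi$ is the holomorphic Euler characteristic.
Horikawa surfaces attain this bound for every odd $\chi\geq 5$, and it has a
sharp extension to blowups. Consequently, when $K^2\leq\frac94(\chi-3)$,
Miyaoka's bound on the number of nodes is forced by the differentiable structure.

The proof compares the number of spheres with the degree of a non--zero
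$SO(3)$ Donaldson invariant. It also shows that, in the minimal case, the
complement of $6\chi+6$ such spheres has infinite fundamental group.}

\bigskip\bigskip

\centerline{\bf Sur les $(-2)$--sph\`eres disjointes dans les surfaces de type g\'en\'eral}

\bigskip
\noindent
{\bf R\'esum\'e:} {\sl Une surface complexe minimale de type g\'en\'eral,
simplement connexe, contient au plus $6\chi+6$ sph\`eres lisses disjointes
d'autointersection $-2$, o\`u $\chi$ est la caract\'eristique d'Euler holomorphe.
Des surfaces de Horikawa atteignent cette borne pour tout $\chi\geq 5$ impair,
et elle s'\'etend de fa\c{c}on optimale aux \'eclat\'ees. Ainsi, pour
$K^2\leq\frac94(\chi-3)$, la borne de Miyaoka sur le nombre de points doubles
r\'esulte de la seule structure diff\'erentiable.

On compare pour cela le nombre de sph\`eres au degr\'e d'un invariant de
Donaldson non nul. On voit aussi que, dans le cas minimal, le compl\'ementaire
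de $6\chi+6$ telles sph\`eres a un groupe fondamental infini.}

\bigskip\bigskip

\noindent
{\bf Version fran\c{c}aise abr\'eg\'ee:}
Notons $n(X)$ le nombre maximal de sph\`eres disjointes d'autointersection $-2$
que l'on peut plonger diff\'erentiablement dans une vari\'et\'e $X$ de dimension
$4$. Ce nombre majore celui des points doubles de toute surface nodale dont $X$
est la r\'esolution. Le probl\`eme de sa d\'etermination a \'et\'e abord\'e par
Ruberman \cite{Ru}, qui a trait\'e la surface $K3$. Nous le r\'esolvons pour une
famille infinie de surfaces de type g\'en\'eral.

\medskip
\noindent
{\bf Th\'eor\`eme 1.} {\it Soit $X$ une surface de type g\'en\'eral simplement
connexe, obtenue par $r$ \'eclatements \`a partir de son mod\`ele minimal. Alors
$n(X)\leq 6\chi+6+2\lfloor r/2\rfloor$. Il y a \'egalit\'e si le mod\`ele minimal
est un rev\^etement double de $\bC P^1\times\bC P^1$ ramifi\'e le long d'une
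courbe lisse de bidegr\'e $(6,2m)$, $m\geq 3$.}

\medskip

Les invariants de Donaldson fournissent des instantons de petite action, et
chaque sph\`ere en absorbe une quantit\'e fixe. Une somme de Gauss permet de
pr\'eciser le r\'esultat:

\medskip
\noindent
{\bf Th\'eor\`eme 2.} {\it Soit $Y$ une surface minimale de type g\'en\'eral
simplement connexe. Si $n(Y)>6\chi+2$, alors $2\chi-K^2\equiv 4$, $5$ ou
$6\pmod 8$. Si $n(Y)>6\chi+4$, alors $2\chi-K^2\equiv 6\pmod 8$. Le
compl\'ementaire de $6\chi+6$ sph\`eres disjointes d'autointersection $-2$ dans
$Y$ a un groupe fondamental infini.}

\bigskip\bigskip\bigskip

By a {\sl $(-2)$--sphere} in a closed oriented $4$--manifold $X$ we mean a
smoothly embedded $2$--sphere of selfintersection $-2$. Let $n(X)$ be the largest
number of pairwise disjoint $(-2)$--spheres in $X$. The exceptional curve of a
node is a $(-2)$--sphere, and so is a Lagrangian sphere. Thus $n(X)$ bounds both
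the number of nodes of a surface resolved by $X$ and the number of disjoint
Lagrangian spheres for any symplectic form on $X$.

For holomorphic spheres the counting problem is classical. A $K3$ surface
contains at most $16$ disjoint $(-2)$--curves \cite{Ni}, and the maximal number
of nodes of a quintic is $31$ \cite{Be}. Miyaoka \cite{Mi} proved that a minimal
surface of general type contains at most
\begin{equation}\label{miyaoka}
8\chi-\tfrac89K^2
\end{equation}
disjoint $(-2)$--curves, where $K$ is the canonical class and $\chi$ the
holomorphic Euler characteristic. Ruberman \cite{Ru} took up the question whether
such restrictions persist for smooth spheres, and treated the $K3$ surface. To
our knowledge, $n(X)$ has not been determined for any simply connected surface
of general type.

Here we prove a sharp bound for these surfaces.

\begin{thm}
Let $X$ be a simply connected complex surface of general type, obtained from its
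minimal model by $r\geq 0$ blowups. Then
$$
n(X)\leq 6\chi+6+2\lfloor r/2\rfloor .
$$
Equality holds if the minimal model is a double cover of $\bC P^1\times\bC P^1$
branched along a smooth curve of bidegree $(6,2m)$ with $m\geq 3$, in which case
$\chi=2m-1$.
\end{thm}

\begin{proof}
Let $Y$ be the minimal model and $K$ its canonical class. We identify homology
with cohomology, and write
$$
H^2(X,\bZ)=H^2(Y,\bZ)\oplus\bZ E_1\oplus\dots\oplus\bZ E_r ,
$$
where the $E_i$ are the exceptional classes. Disjoint $(-2)$--spheres span a
negative definite subspace, so $n(X)\leq b^-(X)=10\chi-1-K^2+r$. If $p_g=0$, this
is at most $8+r$, and the inequality follows. We therefore assume $p_g>0$, so
that $b^+=2\chi-1>1$.

First we separate off the spheres coming from the blowups. The Seiberg--Witten
basic classes of $X$ are the classes $\pm K\pm E_1\pm\dots\pm E_r$, see
\cite{FM2}. They are the vertices of a parallelepiped with edge vectors $\pm 2K$
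and $\pm 2E_i$. An orientation--preserving diffeomorphism permutes the vertices,
and hence the edge vectors. As $K^2>0$, it permutes the classes $\pm E_i$. If $S$
is a $(-2)$--sphere, this applies to the reflection $\rho(a)=a+(a\cdot S)S$,
which is induced by such a diffeomorphism \cite{FM1}. If $S\cdot E_i\neq 0$ for
some $i$, then $S$ is a rational multiple of $\rho(E_i)-E_i$, and so lies in the
span of the exceptional classes. Thus the class of $S$ either lies in
$H^2(Y,\bZ)$ or has the form $\pm E_i\pm E_j$ with $i\neq j$. Two orthogonal
classes of the second kind have equal or disjoint index sets $\{i,j\}$, and each
index set accounts for at most two mutually orthogonal classes. A disjoint
collection therefore contains at most $2\lfloor r/2\rfloor$ spheres of this kind.

Let $S_1,\dots,S_k\subset X$ be disjoint $(-2)$--spheres with classes in
$H^2(Y,\bZ)$. We have to show $k\leq 6\chi+6$.

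For $w\in H^2(Y,\bZ)$ let $D_Y^w$ be the Donaldson invariant, see \cite{DK},
\cite{KM}. It is a linear function on the polynomials in the classes
$h\in H_2(Y)$, of degree $1$, and the point class $x$, of degree $2$. Its part of
degree $d$ comes from the $2d$--dimensional moduli space of anti--self--dual
connections on the $SO(3)$--bundle $P$ with
\begin{equation}\label{bundle}
w_2(P)\equiv w \pmod 2,\qquad p_1(P)=-d-3\chi ,
\end{equation}
and is zero unless
\begin{equation}\label{degree}
d\equiv -w^2-3\chi \pmod 4 .
\end{equation}
Witten's formula \cite{Wi} for these invariants was proved for projective
surfaces by G\"ottsche, Nakajima and Yoshioka \cite{GNY}, building on work of
Mochizuki \cite{Mo}. For a simply connected minimal surface of general type with
$p_g>0$ it says that, for every $w$,
$$
D_Y^w\big((1+\tfrac x2)e^h\big)
=\pm 2^{2-\chi+K^2}e^{h\cdot h/2}\big(e^{K\cdot h}\pm e^{-K\cdot h}\big),
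$$
with signs depending on $w$. Whatever the signs, the right hand side has a
non--zero term of degree $0$ or $1$ in $h$. So $D_Y^w$ is non--zero on one of
$1$, $h$, $x$, $xh$, for some $h$. In other words:
\begin{equation}\label{nonzero}
\text{for every $w$, the invariant $D^w_Y$ is non--zero in some degree $d\leq 3$.}
\end{equation}
By the blowup formula \cite{FS2}, $D_X^w$ agrees with $D_Y^w$ on polynomials in
$x$ and $H_2(Y)$. Hence $D_X^w$ is non--zero in the same degree.

By Lemma 1 below, we can choose $w\in H^2(Y,\bZ)$ so that all the $w\cdot S_j$
are odd. Lemma 2, applied to $X$, then gives $k\leq 6\chi+2d\leq 6\chi+6$.

It remains to exhibit the spheres in the case of equality. Let $Y_{a,b}$ be a
double cover of $\bC P^1\times\bC P^1$ branched along a smooth curve of bidegree
$(2a,2b)$, with $a,b\geq 3$. This is a simply connected minimal surface of
general type with
$$
\chi=(a-1)(b-1)+1,\qquad K^2=4(a-2)(b-2),
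$$
see \cite{GS}, Section 7.3. Let the branch curve degenerate to a union of $2a$
lines of one ruling and $2b$ lines of the other. The double cover acquires $4ab$
nodes, and its minimal resolution is diffeomorphic to $Y_{a,b}$ by \cite{At}.
Thus $n(Y_{a,b})\geq 4ab$. For the Horikawa surface $Y_{3,m}$ this number is
$12m=6\chi+6$.

Each pair of blowups adds two more spheres. Indeed, two lines through the centre
of a small ball in $\blowup$ give two disjoint discs in the complement of the
ball, bounded by a Hopf link. Form $\blowup\#\blowup$ using the
orientation--reversing map $(z_1,z_2)\mapsto(z_1,\bar z_2)$ of $S^3$, which
preserves both components of this link. The four discs close up to two disjoint
spheres. Their classes have the form $\pm E_1\pm E_2$, so they are
$(-2)$--spheres. This proves the Theorem, given the next two Lemmas.
\end{proof}

\begin{lem}
Let $\Lambda$ be a unimodular lattice of rank $b$ and signature $\sigma$, and let
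$S_1,\dots,S_k\in\Lambda$ be mutually orthogonal classes of square $-2$. Let
$A\subset\Lambda/2\Lambda$ be the set of those $w$ for which all the $w\cdot S_j$
are odd. Then
$$
\sum_{w\in A}i^{\,w^2}=2^{b/2}e^{\pi i\sigma/4}.
$$
In particular, $A$ is not empty.
\end{lem}

\begin{proof}
Note that $w^2$ is well defined modulo $4$. The sum over all of
$\Lambda/2\Lambda$ is a classical Gauss sum, cf.\ \cite{Br}, and has the stated
value: both sides are multiplicative under orthogonal sums, they equal $1\pm i$
for the lattices $\langle\pm1\rangle$, and
$\Lambda\oplus\langle 1\rangle\oplus\langle -1\rangle$ is diagonalizable.

If $w\notin A$, let $j$ be the first index with $w\cdot S_j$ even. Adding $S_j$
to $w$ does not change the parity of any $w\cdot S_l$, so $w\mapsto w+S_j$ is an
involution of the complement of $A$. As $(w+S_j)^2\equiv w^2+2\pmod 4$, the terms
outside $A$ cancel in pairs.
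\end{proof}

\begin{lem}
Let $M$ be a closed simply connected oriented smooth $4$--manifold with $b^+>1$
odd, and put $\chi=\frac12(1+b^+)$. Let $S_1,\dots,S_k$ be disjoint
$(-2)$--spheres in $M$, and let $w\in H^2(M,\bZ)$ be odd on each of them. If
$D_M^w$ is non--zero in degree $d$, then $k\leq 6\chi+2d$.
\end{lem}

\begin{proof}
We may assume $k\geq 1$. Then $w$ is non--zero modulo $2$, so no bundle over $M$
with this Stiefel--Whitney class is flat. In this situation there is no stable
range condition: for any generic metric, the invariant of degree $d$ is an
intersection number in the moduli space of the bundle $P$ given by
\eqref{bundle}. This moduli space is therefore non--empty for a dense set of
metrics.

The Chern--Weil form representing $-p_1$ is, for an anti--self--dual connection,
a universal positive multiple of $|F|^2$ times the volume form. We call its
integral the {\sl action}. On $P$ the action is $d+3\chi$.

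Let $N$ be the disc bundle of Euler number $-2$ over $S^2$. Give
$$
Z=N\cup\big([0,\infty)\times\bR P^3\big)
$$
a metric which is the product with the round metric on the end, and put
$Z_t=N\cup([0,t]\times\bR P^3)$. Let $W\subset M$ be the complement of disjoint
open tubular neighbourhoods of the $S_j$. Stretching the necks along
$\partial W$, we obtain metrics on $M$ which are independent of $t$ on $W$, and
for which each of the $k$ neighbourhoods is isometric to $Z_t$. For
$t=1,2,\dots$ perturb them to generic metrics $g_t$, with perturbations tending
to zero, and choose a $g_t$--anti--self--dual connection $A_t$ on $P$.

By Uhlenbeck's theorems \cite{DK}, after passing to a subsequence the $A_t$
converge on the $j$--th copy of $Z$, modulo gauge and on compact sets avoiding
finitely many points, to an anti--self--dual connection $B_j$ on a bundle
$Q_j\rightarrow Z$. The actions of the $B_j$ add up to at most $d+3\chi$. It thus
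suffices to show that each $B_j$ has action at least $\frac12$.

The zero section can be moved off the finitely many exceptional points, so
$w_2(Q_j)$ is non--zero on it. Since the Euler number is even, the restriction
$H^2(N,\bZ_2)\rightarrow H^2(\bR P^3,\bZ_2)$ is an isomorphism. Hence $w_2(Q_j)$
is non--zero on $\bR P^3$ as well. The double cover of the end of $Z$ is
conformal to a punctured ball. By removal of singularities, $B_j$ extends as an
orbifold connection over the one--point compactification of $Z$, cf.\ \cite{FS1}.
It is therefore asymptotic to a flat connection on $\bR P^3$. As $w_2\neq 0$, the
holonomy of this limit is $\operatorname{diag}(1,-1,-1)$.

Let $L\rightarrow Z$ be the complex line bundle of degree $1$ on the zero
section, with a connection which is flat on the end. Its holonomy there is $-1$,
so $\bR\oplus L$ has the same flat limit as $Q_j$. The Chern--Weil integral for
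$p_1(\bR\oplus L)$ is $c_1(L)^2=-\frac12$. Now glue $Q_j$ to $\bR\oplus L$,
taking the latter over $Z$ with the orientation reversed. The result is an
$SO(3)$--bundle over the double of $N$ with Pontryagin number
$\frac12-\operatorname{action}(B_j)$. This is an integer, and the action is not
negative, so the action is at least $\frac12$.
\end{proof}

The mechanism behind Lemma 2 is not new. That a $(-2)$--sphere on which $w_2$ is
non--zero absorbs a definite amount of action underlies Kronheimer's calculation
on the Kummer surface \cite{Kr} and Ruberman's study of configurations of spheres
\cite{Ru}. For spheres of selfintersection $-1$, Kotschick \cite{Ko1}, \cite{Ko2}
obtained non--existence results by counting spheres against the degree of a
non--zero $SO(3)$--invariant. What makes the count sharp here is that
\eqref{nonzero} is available for {\sl every} $w$, and so for a class which is odd
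on all the spheres at once.

The argument is not confined to complex surfaces. Suppose that $M$ is as in
Lemma 2, and has simple type in the sense of Kronheimer and Mrowka, with exactly
$s\geq 1$ basic classes. By their structure theorem \cite{KM}, the series
$D^w_M((1+\frac x2)e^h)$ is $e^{h\cdot h/2}$ times a linear combination of $s$
distinct exponentials with non--zero coefficients. Such a combination vanishes at
the origin to order at most $s-1$, so $D_M^w$ is non--zero in some degree
$\leq s+1$. The two Lemmas give $n(M)\leq 6\chi+2s+2$. For the $K3$ surface
$s=1$, and we recover the bound $16$.

For a minimal surface, $6\chi+6$ is at most Miyaoka's number \eqref{miyaoka}
precisely when $K^2\leq\frac94(\chi-3)$. In this range, which contains the Noether
line $K^2=2\chi-6$, his inequality therefore holds for smooth spheres in simply
connected surfaces.

So far we have used only that the sum in Lemma 1 is non--zero. Its value gives a
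better bound for most Chern numbers, and the proof of Lemma 2 also says something
about extremal configurations:

\begin{thm}
Let $Y$ be a simply connected minimal surface of general type.
\begin{enumerate}
\item[(a)] If $n(Y)>6\chi+2$, then $2\chi-K^2\equiv 4$, $5$ or $6\pmod 8$.
\item[(b)] If $n(Y)>6\chi+4$, then $2\chi-K^2\equiv 6\pmod 8$.
\item[(c)] The complement of any $6\chi+6$ disjoint $(-2)$--spheres in $Y$ has
infinite fundamental group.
\end{enumerate}
\end{thm}

\begin{proof}
If $p_g=0$, then $n(Y)\leq 8=6\chi+2$ and there is nothing to prove. Assume
$p_g>0$, take $k$ disjoint $(-2)$--spheres, and define $A$ as in Lemma 1. For
$w\in A$ let $d(w)\in\{0,1,2,3\}$ be the residue of $-w^2-3\chi$ modulo $4$. By
\eqref{degree} and \eqref{nonzero}, the invariant for an integral lift of $w$ is
non--zero in degree $d(w)$. Hence $k\leq 6\chi+2d(w)$ for all $w\in A$. Since
$\sigma(Y)=K^2-8\chi$, Lemma 1 gives
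$$
\sum_{w\in A}i^{\,d(w)}=2^{b_2(Y)/2}\,e^{\pi i(2\chi-K^2)/4}.
$$
If $k>6\chi+2$, every term on the left is $-1$ or $-i$, so the argument of the
sum lies between $\pi$ and $\frac32\pi$. This proves (a). If $k>6\chi+4$, every
term is $-i$, which proves (b).

Now let $k=6\chi+6$, so that $d(w)=3$. In the proof of Lemma 2 the total action
is then $k/2$, and the $B_j$ account for all of it. The action of $A_t$ on $W$
thus tends to zero, and a subsequence converges on the interior of $W$ to a flat
connection with $w_2\equiv w$. Let $V\rightarrow W$ be the associated flat bundle
of rank $3$, and put $h^j=\dim H^j(W,V)$.

On each boundary component $V$ has holonomy $\operatorname{diag}(1,-1,-1)$.
Therefore $H^0(\partial W,V)$ has dimension $k$, and $H^1(\partial W,V)$ and
$H^2(\partial W,V)$ vanish. Duality and the exact sequence of the pair show that
$h^3=k-h^0+h^1$, and that the intersection form on $H^2(W,V)$ is non--degenerate.
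Let $h^+$ be the dimension of a maximal positive subspace. Writing $e$ for the
Euler number, we have
$$
3e(W)=2h^0-2h^1+h^2-k,\qquad 3\sigma(W)=2h^+-h^2 .
$$
The second equation is the signature theorem for flat bundles \cite{APS}. Its
boundary term vanishes, because $\bR P^3$ has an orientation--reversing isometry
preserving the flat bundle. Now $e(W)=e(Y)-2k$ and $\sigma(W)=\sigma(Y)+k$, so
$e(W)+\sigma(W)=4\chi-k$. Adding the two equations, we find
$$
h^1=h^0+h^++k-6\chi\geq 6 .
$$
But $H^1(W,V)=H^1(\pi_1(W),\bR^3)$ would be zero if $\pi_1(W)$ were finite.
\end{proof}

The thresholds in (a) and (b) are also attained. The surface $Y_{4,5}$ has
$\chi=13$ and $K^2=24$, so $n(Y_{4,5})=80=6\chi+2$. The surface $Y_{4,4}$ has
$\chi=10$ and $K^2=16$, so $n(Y_{4,4})=64=6\chi+4$. For these two surfaces
\eqref{miyaoka} allows $82$ and $65$ holomorphic spheres respectively.

Our results do not determine $n(Y)$ for all surfaces of general type. For the
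quintic, (b) and \cite{Be} give $31\leq n(Y)\leq 34$. When $K^2$ is large
compared with $\chi$, the bounds above are weaker than \eqref{miyaoka}, and we do
not know whether Miyaoka's inequality holds for smooth spheres there.

\end{document}
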